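# Separating Equal Unitaries in the Free Model of Quantum Computing

Claude

*Autonomous unpublished manuscript*

*Abstract*—Recent work describes quantum computing by a free construction: one adds to classical reversible computing a $2^k$-th root of unity, a square root of negation, and three equations. The resulting category $\Pi_k$ identifies all programs with the same matrix once a cancellation rule is imposed, and this rule has been conjectured to be redundant. In this paper, we show that the conjecture fails for every $k\ge 3$, already in dimension five. For $k\ge4$, we show that the failure survives both the addition of ancillas and the addition of every valid equation of lower precision. Consequently, no finite list of equations can replace the rule at all precisions. The first result comes from a winding number, and the second from the ideal class groups of cyclotomic fields.

## I. INTRODUCTION

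Classical reversible programs can be combined in sequence, by cases ($\oplus$), and in parallel ($\otimes$). Carette, Heunen, Kaarsgaard and Sabry [5] observed that two further primitives make this language universal for quantum computing. Together with Ross [4], they organized the construction into a family of free categories $\Pi_k$, where $k$ is the precision of the available phases. The case $k=3$ corresponds to the Clifford+T gates. Larger values of $k$ supply the phases used in the quantum Fourier transform.

Each program in $\Pi_k$ denotes a unitary matrix, and $\Pi_k$ is *complete* if programs with the same matrix are equal. It is known that $\Pi_2$ is complete [4, 5], by a presentation due to Bian and Selinger [3]. Greylyn [7] gave a corresponding presentation for $k=3$ in dimension four. For general $k$, completeness is proved in [4] after imposing the rule

$$f\oplus g=f'\oplus g'\quad\Longrightarrow\quad f=f'.$$

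A category satisfying this rule is *strongly cancellative*. The authors of [4] expect $\Pi_k$ itself to be strongly cancellative, and hence complete, for every $k$, and they leave this as an open question.

Here, we answer the question in the negative, in two ways. First, for every $k\ge3$, we find a program of infinite order in $\Pi_k$ that denotes the $5\times5$ identity matrix. Thus the known case $k=2$ is the only one in which the conjecture holds. Second, for every $k\ge4$, we find a valid equation that cannot be derived in any larger dimension, even from *all* valid equations of precision $k-1$.

Both proofs construct a cover of the matrix semantics. We specify how each generator lifts and check that the axioms lift. A program denoting the identity then acts on the fiber, and we show that this action can be nontrivial.

In Section II, we define $\Pi_k$ and collect some facts about unit vectors. In Section III, we give the elementary argument in dimension five. In Section IV, we turn central extensions into models of $\Pi_k$, and in Section V we construct the extension needed for $k\ge4$.

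## II. BASICS OF FREE QUANTUM COMPUTING

### A. Terms and Equations

A *bipermutative category* [11] has strict symmetric monoidal structures $(\oplus,0)$ and $(\otimes,1)$, where $0$ annihilates and $\otimes$ distributes coherently over $\oplus$, strictly on the right. Write $X:2\to2$ for the symmetry of $1\oplus1$.

For $k\ge2$, $\Pi_k$ is the free bipermutative category on $\zeta:1\to1$ and $V:2\to2$, subject to

$$\zeta^{2^k}=\mathrm{id},\qquad V^2=X,\qquad VSV=SVS,$$

where $S=\mathrm{id}\oplus\zeta^{2^{k-2}}$. Its objects are the natural numbers, and all its morphisms are automorphisms. We call its expressions *terms of precision $k$*. A term of precision $k-1$ is read in $\Pi_k$ by substituting $\zeta^2$ for its scalar.

The denotation $[\![t]\!]$ interprets $\oplus$ as block sum, $\otimes$ as Kronecker product, $\zeta$ as $e^{2\pi i/2^k}$, and $V$ as

$$\frac12\begin{pmatrix}1+i&1-i\\1-i&1+i\end{pmatrix}.$$

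It is a unitary matrix over $R=R_k=\mathbb Z[1/2,\zeta]$. An equation is *valid* if its two sides have the same denotation.

From now on $k\ge3$. We write $\mu=\langle\zeta\rangle$, $\omega=e^{i\pi/4}$ and $Z=S^2$. The Hadamard matrix is $H=\omega^{-1}SVS$.

### B. Building Models

Write $[n]=\{1,\dots,n\}$, and identify $[mn]$ with $[m]\times[n]$ lexicographically. Suppose we are given:

- groups $G_n$, with $G_0$ trivial;
- homomorphisms $\mathrm{Sym}(n)\to G_n$;
- for each injection $\alpha:[m]\to[n]$, a *placement* homomorphism $G_m\to G_n$, written $g\mapsto g_\alpha$, which is functorial in $\alpha$ and is the usual one on permutations.

**Lemma 1.** *These groups form a bipermutative category, provided that*

1. *$g_\pi=\pi g\pi^{-1}$ for each permutation $\pi$;*
2. *$f_\alpha$ and $g_\beta$ commute when $\alpha$ and $\beta$ have disjoint images;*
3. *for $f\in G_m$ and $g\in G_n$, the elements $\prod_{b\in[n]}f_{(-,b)}$ and $\prod_{a\in[m]}g_{(a,-)}$ commute.*

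*Proof.* Define $f\oplus g$ by placing $f$ and $g$ on consecutive blocks, and $f\otimes g$ as the product of the two elements in (3). Both operations are homomorphisms, by (2) and (3). The structure maps are the usual permutations, so their coherence diagrams commute.

It remains to check associativity, units, annihilation, distributivity and naturality on morphisms. Each compares two homomorphisms out of a product of groups, so we may take all arguments but one to be identities. By (1), both sides then place the remaining argument along the same family of disjoint injections. ∎

### C. Words

Let $\mathrm{Mon}_n$ be the group of monomial matrices with nonzero entries in $\mu$. Write $\zeta_a$, $\omega_a$ and $S_a$ for multiplication of coordinate $a$ by $\zeta$, $\omega$ and $i$. Let $G_n$ be generated by $\mathrm{Mon}_n$ and symbols $V_{ab}$, with the following relations for distinct $a,b,c,d$:

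- **(W1)** $\pi V_{ab}\pi^{-1}=V_{\pi(a)\pi(b)}$, and $V_{ab}$ commutes with $\zeta_c$.
- **(W2)** $V_{ab}^2=(a\,b)$, $\;V_{ab}S_bV_{ab}=S_bV_{ab}S_b$, and $V_{ab}$ commutes with $\zeta_a\zeta_b$.
- **(W3)** $V_{ab}$ commutes with $V_{cd}$.
- **(W4)** $V_{ab}V_{cd}$ commutes with $V_{ac}V_{bd}$.

Placement is renaming of indices. Conditions (1) and (2) of Lemma 1 follow from (W1) and (W3).

We check (3) on generators. If one of them is a permutation, it only permutes the copies of the other. Otherwise, after discarding factors that commute by (2), we are left with a grid of size $1\times1$, $1\times2$, $2\times1$ or $2\times2$. The first case is trivial, the next two are (W2), and the last is (W4).

Thus the $G_n$ form a model of $\Pi_k$. Every word can be read as a term, and the model sends this term back to the word. So *a word that is nontrivial in $G_n$ is nontrivial in $\Pi_k$*.

### D. Reducing Vectors

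The field $\mathbb Q(\zeta)$ has a single prime above $2$. Let $\nu$ be its valuation, normalized by $\nu(\sqrt2)=1$, with valuation ring $\mathcal O$ and maximal ideal $\mathfrak m$. The residue field is $\mathbb F_2$. We will use two facts about the ideal $\sqrt2\,\mathfrak m$:

- an element of $1+\sqrt2\,\mathcal O$ is congruent modulo $\sqrt2\,\mathfrak m$ to exactly one of $1$ and $i$;
- the elements of $\mu$ congruent to $1$ are exactly $\pm1$.

Call nonzero numbers $a,b$ *associated* if $b/a\in\mu\cdot(1+\sqrt2\,\mathfrak m)$. This is an equivalence relation. A pair $p$ of coordinates is *reducible* in a vector $x$ if the two entries $a,b$ are associated. In that case, choose $u\in\mu$ with $ub/a\in1+\sqrt2\,\mathfrak m$, and replace these entries by

$$\frac{a+ub}{\sqrt2},\qquad\frac{a-ub}{\sqrt2}.$$

Both valuations strictly increase. The resulting *reduction* $r_px$ is well defined up to a monomial matrix supported on $p$.

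Let $C$ be the one-qubit Clifford group, generated by $H$, $S$ and the scalars $\mu$. Its monomial subgroup $C^0=\mu\langle X,S\rangle$ has the three cosets $C^0$, $C^0H$ and $C^0HS$. Applying these to a nonzero pair of numbers gives its three *positions*.

**Lemma 2.** *Two of the positions, called* high, *consist of associated entries of one common valuation. In the third, called* low, *both entries have greater valuation. Passing from a high position to the low one is a reduction.*

*Proof.* Start from any position containing an entry of least valuation, and rescale it to $(1,b)$. Since $H(1,b)$ is integral, $b\in1+\sqrt2\,\mathcal O$. Applying $S$ if necessary, we have $b\equiv1$ modulo $\sqrt2\,\mathfrak m$. Then $(1\pm b)/\sqrt2\in\mathfrak m$, while $(1\pm ib)/\sqrt2$ are units. The same argument applies starting from this last position. ∎

The *height* of a vector is $\sum_a2^{-\nu(x_a)}$, with zero entries contributing nothing. Reductions decrease it. Every Galois conjugate of a unit vector in $R^n$ is a unit vector, so there are finitely many unit vectors below any given height.

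The next lemma is essentially due to Giles and Selinger [6].

**Lemma 3.** *A unit vector in $R^n$ is either a basis vector times an element of $\mu$, or attains its least valuation an even number of times. A unit vector in $R_3^n$ can be taken to the basis vector $e_n$ by reductions and monomial matrices over $R_3$. Every matrix in $U_n(R_3)$ is denoted by a word of precision 3.*

*Proof.* If the least valuation is negative, the parity claim follows from $\sum x_a\bar x_a=1$, since the residue field is $\mathbb F_2$. Otherwise the entries are algebraic integers whose conjugates have absolute value at most $1$. Each is then zero or a root of unity.

For $k=3$, the group $(\mathcal O/\sqrt2\,\mathfrak m)^\times$ has order four and equals $\mu/\{\pm1\}$. So entries of equal finite valuation are associated, and we can reduce until we reach a multiple of a basis vector. The last claim follows column by column. ∎

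## III. INCOMPLETENESS IN DIMENSION FIVE

Let $\Sigma$ be the set of unit vectors in $R^5$. We will lift the action of $G_5$ on $\Sigma$ to $\Sigma\times\mathbb Z$, so that a word fixing a vector acquires a winding number. Specifying a cover on generators and transporting along words is the encoding step of the encode–decode method [10].

Our induction on height is of the kind used to prove completeness in [3, 7]. The new point is that, in dimension five, some reductions of a vector are not linked by any relation.

### A. The Cover

A *price list* assigns an integer $d(x,p)$ to each $x\in\Sigma$ and each pair $p$ reducible in $x$. It must be invariant under $\mathrm{Mon}_5$, and for disjoint reducible pairs it must satisfy

$$d(x,p)+d(r_px,q)=d(x,q)+d(r_qx,p).\tag{1}$$

We call two disjoint pairs $M=\{p,q\}$ a *matching*, and write $D(x,M)$ for the common value in (1).

Put $h_p(x)=d(x,p)$ if the entries of $x$ at $p$ are high, and $h_p(x)=0$ if they are low or both zero. A generator $g$ acts by

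$$g(x,n)=(gx,\;n+\mathrm{cost}(g,x)),$$

where monomial matrices cost nothing, and

$$\mathrm{cost}(V_{ab},x)=h_p(x)-h_p(V_{ab}x),\qquad p=\{a,b\}.$$

**Lemma 4.** *This action respects (W1), (W2) and (W3).*

*Proof.* Relation (W1) follows from the invariance of $d$. The function $h_p$ is invariant under $C^0$ acting on $p$. So every word $g$ in $V_{ab}$ and $C^0$ costs $h_p(x)-h_p(gx)$, which gives (W2).

For (W3), let $l_px$ be $r_px$ if $x$ is high at $p$, and $x$ otherwise. For $M=\{p,q\}$, define

$$h_M(x)=h_p(x)+h_q(l_px)=h_q(x)+h_p(l_qx).$$

The two expressions agree by (1) when both pairs are high, and trivially otherwise. By Lemma 2, $h_q(l_px)$ does not change when $C$ acts on $p$, and symmetrically. Therefore every word $g$ in the letters just considered, on either pair, has

$$\mathrm{cost}(g,x)=h_M(x)-h_M(gx).\tag{2}$$

This gives (W3). ∎

### B. The Interchange Relation

By (W1), we need only treat (W4) on the first four coordinates. Let $N$ consist of the matrices

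$$u\,\pi\,\mathrm{diag}(i^{a_1},\dots,i^{a_4}),\qquad u\in\mu,\quad\pi\in\mathrm{Sym}(4),\quad\textstyle\sum a_j\text{ even}.$$

Let $C_4$ be generated by $N$ and $H\oplus H$. Consider the following form of the Barnes–Wall lattice (compare [13]):

$$\Lambda=\{w\in\mathcal O^4:\ w_a\equiv w_b\bmod\sqrt2,\ \ \textstyle\sum w_a\equiv0\bmod2\}.$$

It is preserved by $N$. Its elements are uniquely of the form

$$(\alpha,\ \alpha+\sqrt2\beta,\ \alpha+\sqrt2\gamma,\ \alpha+\sqrt2\beta+\sqrt2\gamma+2\eta)$$

with $\alpha,\beta,\gamma,\eta\in\mathcal O$. In these coordinates, $H\oplus H$ sends $(\alpha,\beta,\gamma,\eta)$ to

$$(\beta+\sqrt2\alpha,\ -\alpha-\sqrt2\beta,\ \eta+\sqrt2\gamma,\ -\gamma-\sqrt2\eta).$$

Hence $C_4$ preserves $\Lambda$. Modulo $\mathfrak m$, we have

$$\begin{aligned}H\oplus H&:(\alpha,\beta,\gamma,\eta)\mapsto(\beta,\alpha,\eta,\gamma),\\ S\oplus S&:(\alpha,\beta,\gamma,\eta)\mapsto(\alpha,\alpha+\beta,\gamma,\gamma+\eta).\end{aligned}\tag{3}$$

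Fix a scale $\lambda\ne0$, and consider vectors $y\in\Sigma$ whose first four entries form $\lambda w$ with $w\in\Lambda\setminus\mathfrak m\Lambda$. According to the coordinates of $w$ modulo $\mathfrak m$, we call $y$

- *top*, if $\alpha=1$;
- *middle*, if $\alpha=0$ and $(\beta,\gamma)\ne(0,0)$;
- *bottom*, otherwise.

In the top case the entries of $w$ are units, and otherwise they lie in $\mathfrak m$. In the bottom case they are all congruent modulo $\sqrt2\,\mathfrak m$. In the middle case they form two congruence classes of size two, which define a matching $M(y)$. These descriptions show that $N$ preserves the three types and permutes the matchings $M(y)$ naturally. Also $h_{nM}(ny)=h_M(y)$ for $n\in N$.

For a matching $M$ of $[4]$, let $N_M\subset N$ be its stabilizer. For $M=\{12,34\}$, let $C_M$ be generated by $N_M$ and $H\oplus H$. This group consists of the matrices $g\oplus Pg$, with $g\in C$ and $P\in\langle X,Z,i\rangle$, and their products with the block swap. It is therefore the union of the cosets

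$$N_M,\qquad N_M(H\oplus H),\qquad N_M(HS\oplus HS).$$

Define $C_M$ for the other two matchings by conjugation.

For $M=\{12,34\}$, formula (3) shows that the three cosets produce first coordinates $\alpha,\beta,\alpha+\beta$ and third coordinates $\gamma,\eta,\gamma+\eta$. So, according as $(\alpha,\beta)$ is nonzero or zero modulo $\mathfrak m$, an orbit $C_My$ has one of two shapes. By conjugation, the same holds for every $M$.

- **(a)** Two cosets give top vectors and one gives middle vectors.
- **(b)** Two cosets give middle vectors with matching $M$, and one gives bottom vectors.

Shape (b) occurs exactly when $y$ is bottom or $M(y)=M$.

Define $\varphi(y)=0$ for top and bottom vectors. For a middle vector, put

$$\varphi(y)=h_M(y)-h_M(y'),$$

where $M=M(y)$ and $y'$ is any bottom vector in $C_My$. The function $\varphi$ is well defined and $N$-invariant.

**Lemma 5.** *The action respects (W4), provided that*

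$$D(y,M)=-\varphi(y')\tag{4}$$

*whenever $y$ is top at some scale, $M$ is a matching of $[4]$, and $y'\in C_My$ is middle.*

*Proof.* We check (W4) at a vector $x$, whose first four entries we may assume are not all zero. Their valuations are bounded below on $C_4x$, since $C_4$ preserves $\Lambda$. Choose $y\in C_4x$ with an entry $\lambda$, among the first four, of least valuation.

Write these four entries as $\lambda w$. All $C_4$-translates of $w$ are integral. Applying the permutation conjugates of $H\oplus H$ gives $w_a\equiv w_b$ modulo $\sqrt2$. Applying $H\otimes H\in C_4$ gives $\sum w_a\equiv0$ modulo $2$. So $y$ is top, and $\varphi$ is defined on all of $C_4x$.

We claim that $\varphi-h_M$ is constant on each $C_M$-orbit. For shape (b), this is the definition of $\varphi$. For shape (a), Lemma 2 shows that a top vector $y$ is high on both pairs and a middle vector $y'$ is low on both. Then $h_M(y)=D(y,M)$ and $h_M(y')=0$, so the claim is (4).

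By (2), each of $g=V_{12}V_{34}$ and $g=V_{13}V_{24}$ now costs $\varphi(z)-\varphi(gz)$ at every $z\in C_4x$. Their matrices commute, so their lifts commute. ∎

### C. Choosing the Prices

The nonzero entries of $x\in\Sigma$ split into association classes. By Lemma 3, no class has size five. Suppose there is a class of size four. Call $x$ *balanced* if some $\mathrm{Mon}_5$-translate of it is top.

**Lemma 6.** *Every top vector has an $N$-translate whose first four entries have ratios in $1+\sqrt2\,\mathfrak m$. Two top translates of a balanced vector differ by an element of $N$ and a phase on the fifth entry.*

*Proof.* Rescale so that $w_1=1$, and write $w_a=1+\sqrt2t_a$. The condition on $\sum w_a$ gives $\sum t_a\in\mathfrak m$, so an even number of the $t_a$ are units. Multiply the corresponding entries by $i$. This proves the first claim.

A monomial matrix relating two vectors normalized in this way preserves the class of size four. Its phases on that class agree up to sign, which proves the second claim. ∎

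Not every vector with a class of size four is balanced. Consider

$$v=\tfrac14\bigl(i,\ 1+\sqrt2,\ 1-\sqrt2,\ 1+i\sqrt2,\ \sqrt2+2i\bigr).$$

The entries of $4v$ have squared absolute values $1$, $3+2\sqrt2$, $3-2\sqrt2$, $3$ and $6$. These sum to $16$, so $v\in\Sigma$. They are distinct, so a monomial matrix fixing $v$ is diagonal.

The first four entries of $4v$ are units congruent modulo $\sqrt2\,\mathfrak m$. Their sum is $2+\sqrt2\,\omega(1+\omega)$, which has valuation $3/2$ and so is not divisible by $2$. If $v$ had a top translate, the argument of Lemma 6 would make $v$ itself top. Hence $v$ is unbalanced.

**Lemma 7.** *There is a price list that satisfies (4), vanishes on vectors of smaller height than $v$, and has*

$$D(v,\{12,34\})=1,\qquad D(v,\{13,24\})=0.$$

*Proof.* We define $d(x,-)$ by induction on height. Since there are only five entries, there are four cases.

1. *No two reducible pairs are disjoint.* Put $d(x,p)=0$.

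2. *There are two classes $p,q$ of size two.* Put $d(x,p)=-d(r_px,q)$, and symmetrically for $q$.

3. *There is a class $p$ of size two and a class of size three.* Put $d(x,p)=0$. For each pair $q$ in the larger class, put $d(x,q)=d(r_px,q)-d(r_qx,p)$.

4. *There is a class of size four.* Each reducible pair $p$ belongs to exactly one matching $M=\{p,q\}$ of this class. We may therefore prescribe the three numbers $D(x,M)$ freely, and put $d(x,p)=D(x,M)-d(r_px,q)$.

In the last case, if $x$ is balanced, translate it to a top vector and prescribe $D$ by (4). Lemma 6 makes this independent of the translate. The value $\varphi(y')$ uses prices only at vectors whose first four entries lie in $\lambda\mathfrak m$ and whose fifth entry is unchanged. These vectors have smaller height.

If $x$ is unbalanced, put $D(x,M)=1$ when $(x,M)$ is a monomial translate of $(v,\{12,34\})$, and $D(x,M)=0$ otherwise.

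Every case is invariant under $\mathrm{Mon}_5$ and satisfies (1). Below the height of $v$, every price is a linear combination of earlier prices, and so is zero. ∎

### D. Summary

**Theorem 1.** *For every $k\ge3$, there are terms $t,t':5\to5$ such that $[\![t]\!]=I$, the term $t$ has infinite order in $\Pi_k$, and $t\oplus t'=\mathrm{id}_{10}$. In particular, $\Pi_k$ is neither complete nor strongly cancellative.*

*Proof.* Lemmas 4, 5 and 7 give an action of $G_5$ on $\Sigma\times\mathbb Z$. A reduction, performed as a phase followed by $H$, costs its price.

Take $v$ to $e_5$ in two ways. For the first, reduce the pairs $12$ and $34$ and continue by Lemma 3. For the second, begin with $13$ and $24$. This gives words $g_1,g_0$ of precision 3, with costs $1$ and $0$.

The matrix of $g_1g_0^{-1}$ fixes $e_5$. By Lemma 3, it is also the matrix of a word $g$ on the first four coordinates. Such a word costs nothing at $e_5$. Thus $t=g^{-1}g_1g_0^{-1}$ denotes the identity, while

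$$t(e_5,n)=(e_5,n+1).$$

So $t$ has infinite order in $G_5$, and hence in $\Pi_k$.

To find $t'$, we use catalysis [1, 4]. Write $t$ in permutations and the letters $V_{ab}$ and $\omega_a$. Obtain $t'$ by replacing each $\omega_a$ by $\omega_a^5$. Put $c=(\mathrm{id}\oplus\omega)SVS$. The axioms give $(SVS)Z(SVS)^{-1}=V^2=X$, and therefore

$$c\,(\omega Z)\,c^{-1}=\begin{pmatrix}0&1\\i&0\end{pmatrix}$$

as monomial terms.

Now conjugate $t\oplus t'$ by $c\otimes\mathrm{id}_5$, one letter at a time. An unchanged letter $f$ contributes $\mathrm{id}_2\otimes f$, which is fixed. A letter $\omega_a$ contributes $\omega Z$ on the pair $\{a,5+a\}$, which becomes the matrix above. The result is a term of precision 2 denoting the identity. Since $\Pi_2$ is complete [3, 4], $t\oplus t'=\mathrm{id}_5\oplus\mathrm{id}_5$. ∎

## IV. CENTRAL EXTENSIONS

The preceding cover depends on having few coordinates. To obtain an obstruction that survives extra coordinates, we use a different kind of cover.

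Let $k\ge4$, and let $GL(R)$ be the union of the groups $GL_n(R)$ under $W\mapsto W\oplus1$. Suppose that

$$1\to F\to E\to GL(R)\to1$$

is a central extension, where $F$ is a vector space over $\mathbb F_\ell$ for an odd prime $\ell$.

**Lemma 8.** *Suppose the extension splits over $GL(R_{k-1})$. Then there are subgroups $E_n\subset E$ forming a model of $\Pi_k$ in which every valid equation of precision $k-1$ holds. The value of each term lifts its denotation. If $t$ has value $z\in F$, then $\mathrm{id}_n\otimes(t\oplus\mathrm{id}_m)$ has value $z^n$.*

*Proof.* Call an element of 2-power order a *2-element*. Each 2-element of $GL(R)$ has a unique lift that is a 2-element, because its order is prime to $\ell$. This has two consequences.

- **(i)** Two homomorphisms into $E$, from a group generated by 2-elements, are equal if their projections are equal.
- **(ii)** A 2-element of $E$ commutes with another element whenever their projections commute.

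Let $E_n$ be generated by the 2-elements lying over $U_n(R)$. The splitting $s$ provides homomorphisms $\mathrm{Sym}(n)\to E_n$. Define placement along $\alpha$ as conjugation by a lift of a permutation matrix extending $\alpha$.

By (i), placement is independent of this choice, is functorial, and is the usual one on permutations. Condition (1) of Lemma 1 holds by definition, and conditions (2) and (3) follow from (ii). So the $E_n$ form a bipermutative category.

Interpret $\zeta$ and $V$ by their lifts of 2-power order. By (i), $s$ commutes with placements on the subgroup of $U_n(R_{k-1})$ generated by 2-elements. By induction, the value of any term $f$ of precision $k-1$ is then $s([\![f]\!])$. So all valid equations of that precision hold, and these include the three axioms of $\Pi_k$.

The last claim holds because placement fixes central elements. ∎

It now suffices to find such an extension, together with a matrix $W$ of order $\ell$, such that the extension does not split over $\langle W\rangle$ and some $W\oplus I$ is the denotation of a term.

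## V. INCOMPLETENESS WITH ANCILLAS

Our extension comes from an étale Chern class, and $W$ comes from an ideal class. The underlying connection, between $K_2$ and class groups of cyclotomic extensions, is due to Tate [17], and was expressed through Chern classes by Soulé [16]. What we must add is a realization of the ideal class by a *unitary* matrix that a term can denote.

### A. An Ideal Class

Given an odd prime $\ell$, let $\xi$ be a primitive $\ell$-th root of unity, and put

$$K=\mathbb Q(\zeta,\xi),\qquad A=\mathbb Z[1/2\ell,\zeta,\xi].$$

Let $\sigma$ send $\zeta$ to $-\zeta$ and fix $\xi$. Thus $\sigma$ fixes $R_{k-1}$. For $j\in\mathbb F_\ell^\times$, let $\tau_j$ fix $\zeta$ and send $\xi$ to $\xi^j$.

**Lemma 9.** *For each $k\ge4$, there are an odd prime $\ell$ and a class $a\in\mathrm{Cl}(K)/\ell$, nonzero in $\mathrm{Pic}(A)/\ell$, such that*

$$\tau_ja=j^{-1}a,\qquad\sigma a=-a,\qquad\bar a=-a.$$

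*Proof.* Put $f=2^k$ and $r=f/8$. Let $\chi$ be a faithful character of the cyclic group $(\mathbb Z/f)^\times/\{\pm1\}$. Its second Bernoulli number is $B_{2,\chi}=f^{-1}\sum_{n=1}^f\chi(n)n^2$. Using $\chi(-n)=\chi(n)$ and $\chi(n+f/2)=-\chi(n)$, we obtain

$$b:=B_{2,\chi}/2=\sum_{0<n<f/4,\ n\text{ odd}}\chi(n)\,(f/4-n).$$

We first find an odd prime dividing the norm of $b$. Let $\eta$ be a primitive $2r$-th root of unity. Up to sign, the values $\chi(n)$ in this sum are $1,\eta,\dots,\eta^{r-1}$, and their coefficients are odd. Hence $b\equiv2/(1-\eta)$ modulo $2$. The 2-part of the norm of $b$ from $\mathbb Q(\eta)$ is therefore $2^{r-1}$.

On the other hand, $b=-L(-1,\chi)$, so the functional equation gives

$$|b|=\frac{f^{3/2}}{2\pi^2}\,|L(2,\bar\chi)|\ \ge\ \frac{64}{2\pi^2}\Bigl(2-\frac{\pi^2}8\Bigr)>2.$$

The same bound holds for every conjugate of $b$. The norm exceeds $2^r$ in absolute value, so it has an odd prime factor $\ell$. Regard $\chi$ as an $\ell$-adic character in such a way that $b$ is not a unit.

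Let $\varpi$ be the Teichmüller character modulo $\ell$. The Kummer congruence $L_\ell(0,\chi\varpi^2)\equiv L_\ell(-1,\chi\varpi^2)$ gives $B_{1,\chi\varpi}\equiv b$ modulo $\ell$ [18, Theorem 5.11 and Corollary 5.13].

We now apply the theorem of Mazur and Wiles [12]. For an imaginary abelian field $K$ of degree prime to $\ell$, and an odd character $\psi\ne\varpi$, it says that the $\psi$-eigenspace of $\mathrm{Cl}(K)\otimes\mathbb Z_\ell[\psi]$ has the same order as $\mathbb Z_\ell[\psi]/(B_{1,\psi^{-1}})$. Taking $\psi=(\chi\varpi)^{-1}$, we obtain a nonzero $a\in\mathrm{Cl}(K)/\ell$ with the three stated eigenvalues.

Finally, passing to $\mathrm{Pic}(A)$ kills the subgroup generated by the primes above $2$ and $\ell$. The former are fixed by $\sigma$ and the latter by $\tau_{-1}$. Both automorphisms negate $a$, so $a$ survives. ∎

For $k=4$, the sum is $b=3\pm i$, and so $\ell=5$.

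### B. From Ideals to Unitaries

Fix $q=\ell^e$ with $e\ge1$. We will choose $e$ in Section V-D. Let $\xi_q$ be a root of unity with $\xi_q^{q/\ell}=\xi$.

The extension $K(\xi_q)/K$ is totally ramified above $\ell$, so its norm is surjective on class groups [18, Theorem 10.1]. Choose an integral ideal $\mathfrak b$, prime to $2\ell$, whose norm represents $a$.

Let $B=R[g]/(g^q-1)$, with the involution that conjugates coefficients and inverts $g$. Let $J\subset B$ be the preimage of $\mathfrak bR[\xi_q]$ under $g\mapsto\xi_q$. The ideal $J$ is invertible, because its index is finite and prime to $\ell$, and $B[1/\ell]$ is a product of Dedekind domains. The fractional ideal $\mathfrak c=\bar JJ^{-1}$ satisfies $\mathfrak c\bar{\mathfrak c}=B$.

**Lemma 10.** *There are $y_1,\dots,y_m\in\mathfrak c$ with $\sum y_j\bar y_j=1$.*

*Proof.* Let $B^+$ be the fixed ring of the involution. Every $z\in B^+$ is a sum of elements $x\bar y+y\bar x$ with $x,y\in\mathfrak c$, since $\mathfrak c\bar{\mathfrak c}=B$ and $z=(z+\bar z)/2$. By polarization, the norms $y\bar y$ generate $B^+$ additively.

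The algebra $B\otimes\mathbb R$ is a product of copies of $\mathbb C$, with the involution acting by conjugation on each, and $\mathfrak c$ is dense in it. So we can choose finitely many norms $n_j$ that generate $B^+$ over $\mathbb Z[1/2]$ and include elements close to each standard basis vector of $B^+\otimes\mathbb R$.

The equation $\sum c_jn_j=1$ then has a solution in $\mathbb Z[1/2]$, and also a strictly positive real solution. Its solutions in $\mathbb Z[1/2]$ are dense in its real solutions, so one of them is positive. A positive coefficient $c_j=u/4^s$ makes $c_jy\bar y$ a sum of $u$ copies of the norm of $y/2^s$. ∎

The matrix $\epsilon=(y_i\bar y_j)$ has entries in $B$. It is a self-adjoint idempotent whose image is isomorphic to $\bar{\mathfrak c}$. Put

$$W_q=g\epsilon+(1-\epsilon),\qquad W=W_q^{\,q/\ell}.$$

The regular representation of $B$ over $R$ takes the involution to the adjoint. So $W_q$ and $W$ lie in $U_{mq}(R)$, and $W_q^{\,q}=W^\ell=I$.

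After inverting $\ell$, the element $g^{q/\ell}$ equals $1$ in every factor of $B[1/\ell]$ except $A[\xi_q]$, where it equals $\xi$. Thus $R[1/\ell]^{mq}$ is the sum of a module fixed by $W$ and a projective $A$-module $P$ on which $W$ acts by $\xi$. Here $P$ is $\mathfrak b\bar{\mathfrak b}^{-1}A[\xi_q]$, regarded as an $A$-module. Since $A[\xi_q]$ is free over $A$, its determinant is given by the ideal norm:

$$[\det P]=a-\bar a=2a\quad\text{in }\mathrm{Pic}(A)/\ell.\tag{5}$$

### C. Encoding

Write $H^*(A)$ for étale cohomology with coefficients in $\mathbb F_\ell$. We use $\xi$ to trivialize all Tate twists, which is compatible with $\sigma$. The Kummer sequence embeds $\mathrm{Pic}(A)/\ell$ in $H^2(A)$.

We recall the equivariant Chern classes of Grothendieck [8, 16]. A representation of a group $\Gamma$ on a finitely generated projective $A$-module has classes

$$c_n\in\bigoplus_{i+j=2n}\mathrm{Hom}\bigl(H_i(\Gamma;\mathbb F_\ell),H^j(A)\bigr).$$

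They are natural in $\Gamma$ and $A$, satisfy the Whitney sum formula, and vanish for $n>0$ on free modules with trivial action. An invertible module has only the class $c_1$ in positive degree. This class is additive under tensor product of invertible modules, and is the Kummer class when the action is trivial.

The $(2,2)$-components of $c_2$ for the standard representations define a map

$$\kappa:H_2(GL(R);\mathbb F_\ell)\to H^2(A).$$

Put $\theta=(1-\sigma)\kappa$. By universal coefficients, $\theta$ classifies a central extension $E$ of $GL(R)$ by $F=H^2(A)$.

**Lemma 11.** *This extension splits over $GL(R_{k-1})$, but not over $\langle W\rangle$.*

*Proof.* Since $\sigma$ fixes $R_{k-1}$, naturality gives $\sigma\kappa=\kappa$ on the homology of $GL(R_{k-1})$. So $\theta$ vanishes there.

Let $\Gamma=\mathbb Z/\ell$ act through $W$. The extension $A/R[1/\ell]$ is Galois, so

$$P\otimes_{R[1/\ell]}A=\bigoplus_{j\in\mathbb F_\ell^\times}P_j,\qquad P_j=P\otimes_{A,\tau_j}A.$$

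The matrix $W$ acts on $P_j$ by $\xi^j$, and (5) gives $[\det P_j]=2j^{-1}a$.

Since $A$ is a Dedekind domain, the eigenspaces of $W$ on $A^{mq}$ split into invertible modules. A summand with Kummer class $\lambda$ and eigenvalue $\xi^j$ has first Chern class $\lambda+ju$, where $u$ is the class of the character $W\mapsto\xi$. Summing over these summands,

$$2c_2=\Bigl(\sum(\lambda+ju)\Bigr)^2-\sum(\lambda+ju)^2.$$

Here $\sum\lambda=0$, because $A^{mq}$ is free.

Write $u=u_2+u_1$, with $u_2\in H^2(\Gamma)$ and $u_1\in H^1(\Gamma)\otimes H^1(A)$. Restriction to a geometric point identifies $u_2$ with the Chern class of a faithful character of $\mathbb Z/\ell$, so $u_2\ne0$. Also $u_1^2=0$, because $H^1(\Gamma)$ is one-dimensional and $\ell$ is odd. So $u^2$ has no $(2,2)$-component, and that of $c_2$ is

$$-u_2\otimes\sum_{j\in\mathbb F_\ell^\times}j\,[\det P_j]=-u_2\otimes2(\ell-1)a=u_2\otimes2a.$$

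Applying $1-\sigma$ gives $u_2\otimes4a$, which is nonzero. ∎

### D. From Unitaries to Terms

Let $U$ be the union of the groups $U_n(R)$. Let $\Delta\subset U$ consist of the matrices that become denotations of terms after adding an identity block.

**Lemma 12.** *The subgroup $\Delta$ contains $[U,U]$, and the $\ell$-power torsion subgroup of $U/\Delta$ is finite.*

*Proof.* We first recall from [2] that for every $Y\in U_n(R)$, some $Y\oplus Y'$ is a denotation. For $k=3$ this is Lemma 3. For larger $k$, write $Y=Y_0+\zeta Y_1$ with $Y_0,Y_1$ over $R_{k-1}$. Conjugating $Y\oplus\sigma Y$ by $((1\oplus\zeta)H)\otimes I$ gives

$$\begin{pmatrix}Y_0&Y_1\\ \zeta^2Y_1&Y_0\end{pmatrix}\in U_{2n}(R_{k-1}),$$

and we conclude by induction.

Given $Y,T\in U_n(R)$, it follows that $\Delta$ contains matrices $Y\oplus Y'\oplus I$ and $T\oplus I\oplus T'$. Their commutator is $[Y,T]\oplus I$. This proves the first claim.

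For the second claim, we show that $U$ is generated by $U_4(R)$ and involutions. Orthogonal unit vectors $x,z\in R^n$ are exchanged by the reflection

$$y\mapsto y-\langle y,x-z\rangle(x-z),$$

which is defined over $R$ (compare [9]). Let $n\ge5$ and $Y\in U_n(R)$. If a unit vector $z$ is orthogonal to both $e_n$ and $Ye_n$, then multiplying $Y$ by two such reflections puts it in $U_{n-1}(R)$.

To find $z$, we use strong approximation for quadratic forms [14, 104:3], in the following form. Let $R^+$ be the real subring of $R$. A totally positive definite quadratic $R^+$-lattice of rank at least five represents $1$ if it does so over the completion at every prime of $R^+$. The indefiniteness that the theorem requires is supplied by the place above $2$, where every form of rank at least five is isotropic.

We have $R=R^+\oplus iR^+$, so $e_n^\perp$ is an $R^+$-lattice carrying a sum of $2n-2$ squares. Its vectors orthogonal to $Ye_n$ form a direct summand of corank at most two, and so of rank at least six. Modulo any prime of $R^+$, the radical of this summand has dimension at most two. The form therefore represents $1$ modulo that prime, and by Hensel's lemma it does so over the completion. Thus $z$ exists.

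Finally, $U_4(R)$ is finitely generated, being an $S$-arithmetic subgroup of a reductive group over a number field [15, Theorem 5.11]. So the abelian group $U/\Delta$ is finitely generated modulo its elements of order two. Since $\ell$ is odd, its $\ell$-power torsion is finite. ∎

The group $U/\Delta$ does not depend on $q$. We now choose $q$ so that $q/\ell$ annihilates its $\ell$-power torsion. Since $W_q^{\,q}=I$, we get $W=W_q^{\,q/\ell}\in\Delta$.

### E. Summary

**Theorem 2.** *For every $k\ge4$, there is a term $t$ of precision $k$ denoting the identity, such that none of the equations*

$$\mathrm{id}_{2^r}\otimes(t\oplus\mathrm{id}_m)=\mathrm{id}\qquad(r,m\ge0)$$

*holds in $\Pi_k$. This remains true after every valid equation of precision $k-1$ is added as an axiom.*

*Proof.* Choose a term $f$ denoting some $W\oplus I$, and put $t=f^\ell$. Then $[\![t]\!]=I$. By Lemma 11, we may evaluate $f$ in the model of Lemma 8, obtaining a lift of $W$. Its $\ell$-th power $z\in F$ is nontrivial, since otherwise the extension would split over $\langle W\rangle$. The left side of the displayed equation has value $z^{2^r}$, which is nontrivial because $\ell$ is odd. ∎

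**Corollary.** *No finite set of valid equations makes $\Pi_k$ complete for all sufficiently large $k$, even up to the addition of ancillas.*

*Proof.* A finite set has some precision $k_0$. Apply Theorem 2 to any $k>\max(k_0,3)$. ∎

## VI. CONCLUSION

We have shown that the free category $\Pi_k$ is strongly cancellative, or complete, exactly when $k=2$. The completeness theorem of [4] for the cancellative quotient is unaffected. Our results show that the cancellation rule is a necessary part of that theorem, and that it has new consequences at every precision $k\ge4$.

The two obstructions behave differently. The winding number has infinite order and is built from reductions of a single vector, but its construction is confined to dimension five. The ideal class gives an element of finite order, which persists in all large dimensions and so affects programs on qubit registers. One case lies between the two arguments: we do not know whether every valid equation of $\Pi_3$ becomes derivable after adding a sufficiently large identity block.
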